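\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\st}{st}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{subsection}

\title[Obstruction Theory for Spheres]{Obstruction Theory for Cluster Complexes, Subword Complexes, and Other Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

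\begin{document}

\begin{abstract}
We study the second cotangent cohomology $T^2$ of Stanley-Reisner rings of simplicial spheres. Ilten, N\'ajera Ch\'avez, and Treffinger proved that it vanishes for a finite cluster complex precisely in simply laced type. We characterize its vanishing for an arbitrary sphere in terms of flips.

For spherical subword complexes in any Coxeter group, and for locally convex fans, we show that $T^2=0$ if and only if no face of codimension two lies in more than five facets. In particular, multi-cluster complexes are unobstructed precisely in simply laced type, and we determine which $\tau$-tilting finite algebras have an unobstructed $\tau$-tilting complex. We also compute every graded piece of $T^2$ for all finite cluster complexes.

For general flag spheres, we show that this criterion has exactly two exceptions in dimension three, and that unobstructedness cannot be tested on links of any bounded dimension.
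\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Unobstructed Spheres}
A simplicial complex $\K$ is \emph{unobstructed} if the second cotangent cohomology $T^2(\K)$ of its Stanley-Reisner ring $S_\K$ vanishes. Cones over unobstructed combinatorial spheres give degenerate Fano schemes at which the Hilbert scheme is smooth \cite[\S2]{CI}.

Ishida and Oda listed the unobstructed $2$-spheres \cite[Corollary 2.5]{IO}. Altmann and Christophersen described the graded pieces of $T^2(\K)$ topologically \cite{AC1,AC2}, and all of our results rest on their description. Christophersen and Ilten used it to show that the dual associahedron and a number of related spheres are unobstructed \cite{CI}. Ilten, N\'ajera Ch\'avez, and Treffinger then proved, using categorification, that the cluster complex of a cluster algebra of finite cluster type is unobstructed if and only if the algebra is skew-symmetric \cite[Theorem 3.2.1 and Remark 3.2.2]{INCT}. See \cite{CKNSV} for graphs and matroids, and \cite{IMP} for higher cotangent cohomology.

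The stated motivation of \cite{INCT} was to explain the unobstructedness of the associahedron and to find further natural examples. Our first result gives an explanation that applies to every sphere. A \emph{polygon} of a sphere is the link of a face of codimension two. For distinct vertices $u,v$, let $R(u,v)$ be the set of facets which contain $u$, do not contain $v$, and in which flipping $u$ does not produce $v$. We call a sphere \emph{exchange-connected} if in the sphere and in each of its links, every set $R(u,v)$ is empty or connected by flips.

\begin{thm}[Theorem \ref{thm:sphere}]\label{thm:isphere}
A sphere is unobstructed if and only if it is exchange-connected and each of its polygons has at most five vertices.
\end{thm}
\noindent No flag hypothesis is needed, and the theorem holds for homology spheres.

\subsection{The Pentagon Criterion}
Finite cluster complexes belong to two much larger classes of spheres. By \cite{CLS} they are subword complexes in the sense of Knutson and Miller \cite{KM}. Through their $\bg$-vectors, they also underlie fans that are locally convex in the sense of Leung and Reiner \cite{LR}. Our main result says that in both classes the polygons alone decide the matter.

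\begin{thm}[Proposition \ref{prop:second}, Theorems \ref{thm:subword} and \ref{thm:fan}]\label{thm:main}
Let $\K$ be a spherical subword complex for an arbitrary Coxeter group, or the sphere underlying a locally convex complete simplicial fan. The following are equivalent:
\begin{enumerate}
\item $T^2(\K)=0$;
\item every first order deformation of $S_\K$ lifts to second order;
\item every polygon of $\K$ has at most five vertices.
\end{enumerate}
\end{thm}
\noindent Either half of this theorem contains the unobstructedness theorem of \cite{INCT}. Subword complexes are usually not flag, and for them the key step is a connectivity property of Bruhat intervals (Proposition \ref{prop:bruhat}).

\subsection{Applications}
Ceballos, Labb\'e, and Stump attach a \emph{multi-cluster complex} to each finite Coxeter group $W$ and integer $k\geq 1$ \cite{CLS}. For $k=1$ it is the cluster complex. In type $A$ it is the multiassociahedron, which records sets of diagonals of a convex polygon with no $k+1$ pairwise crossing.

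\begin{cor}[Corollary \ref{cor:multi}]
For every $k\geq1$, the $k$th multi-cluster complex of $W$ is unobstructed if and only if $W$ is simply laced. In particular, all multiassociahedra are unobstructed.
\end{cor}

The recent paper \cite{INCT2} studies deformations of the $\tau$-tilting complex of a $\tau$-tilting finite algebra, and gives sufficient conditions for the base of a distinguished family to be an affine space. We determine exactly when these complexes are unobstructed.

\begin{cor}[Corollary \ref{cor:tau}]
Let $\Lambda$ be a $\tau$-tilting finite algebra with $n$ simple modules. Its $\tau$-tilting complex is unobstructed if and only if every basic $\tau$-rigid pair with $n-2$ summands has at most five completions to a support $\tau$-tilting pair. This holds whenever $\Lambda$ is representation directed.
\end{cor}

Outside of the skew-symmetric case, \cite{INCT} shows that $T^2$ of a cluster complex is non-zero. We compute all of its graded pieces in Theorem \ref{thm:cluster}, a counterpart to the description of $T^1$ in \cite[Theorem 3.3.2]{INCT}.

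\subsection{Limits of the Criterion}
One might hope that the pentagon criterion holds for all flag spheres. Failing that, one might hope that it is enough to inspect links up to some fixed dimension. Both statements are false.

\begin{thm}[Theorems \ref{thm:unbounded} and \ref{thm:three}]\label{thm:limits}
\leavevmode
\begin{enumerate}
\item For every $k\geq 1$ there is an obstructed polytopal flag sphere of dimension $3k$ in which the link of every non-empty face is unobstructed.
\item Exactly two flag $3$-spheres are obstructed and have no polygon with more than five vertices.
\end{enumerate}
\end{thm}

\subsection{Organization}
In \S\ref{sec:prelim} we fix notation and collect known results. We prove Theorem \ref{thm:isphere} in \S\ref{sec:spheres}, where we also show that a large polygon forces an actual obstruction. Subword complexes are treated in \S\ref{sec:subword}, and locally convex fans in \S\ref{sec:fans}. Finally, \S\ref{sec:minimal} contains the proof of Theorem \ref{thm:limits}. The last three sections are independent of one another.

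\subsection{An Example: Antiprisms}\label{ex:intro}
Let $k\in\{4,5\}$. Let $X$ be the annulus formed by the $2k$ triangles of a $k$-gonal antiprism, with boundary cycles $Z,Z'$. Coning off $Z$ and $Z'$ gives a flag $2$-sphere $\M^{(k)}$; for $k=5$ this is the icosahedron. Let $P,P'$ be paths with consecutive vertices $u,x,y,v$ and $u,x',y',v$, and set
\[
\K^{(k)}=(u*X)\cup(v*X)\cup (P*Z)\cup(P'*Z').
\]
This is a flag $3$-sphere with $2k+6$ vertices, and each edge lies in four or five facets. The set $R(u,v)$ consists of the $k$ facets containing $\{u,x\}$ and the $k$ facets containing $\{u,x'\}$. No flip joins these two groups, so $\K^{(k)}$ is obstructed. The spheres $\K^{(4)}$ and $\K^{(5)}$ are the two exceptions in Theorem \ref{thm:limits}.

\section{Preliminaries}\label{sec:prelim}
We work over an algebraically closed field $\KK$ of characteristic zero, and take (co)homology with coefficients in $\KK$. A poset is \emph{connected} if its comparability graph is. \emph{We regard empty graphs and posets as connected.}

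\subsection{Simplicial Complexes and Spheres}
Let $\K$ be a finite simplicial complex with vertex set $\V$. Its Stanley-Reisner ring $S_\K$ is the quotient of $\KK[z_v\mid v\in\V]$ by the monomials whose support is not a face. The closed star and the link of a face $f$ are
\[
\st(f,\K)=\{g\in\K\mid f\cup g\in \K\},\qquad \link(f,\K)=\{g\in\st(f,\K)\mid f\cap g=\emptyset\}.
\]
We omit $\K$ when it is clear. The complex $\K=\link(\emptyset)$ counts as one of its own links; the other links are \emph{proper}. For $b\subseteq \V$, we write $\partial b$ for the complex of proper subsets of $b$, and $\K-b$ for the complex of faces disjoint from $b$. Joins are denoted by $*$. The complex is \emph{flag} if each set of pairwise adjacent vertices is a face.

By an \emph{$n$-sphere} we mean an $n$-dimensional complex in which every $\link(f)$ has the reduced homology of $S^{n-|f|}$. Links of spheres are spheres, and $1$-spheres are cycles. A sphere is pure, and each face of codimension one lies in exactly two facets. Passing from one of these to the other is a \emph{flip}. Any two facets are connected by flips. We call a set of facets \emph{connected} if any two of its members are connected by flips within the set.

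For a subcomplex $L$ of an $n$-sphere $\K$, Alexander duality gives
\[
\widetilde H^i(|\K|\setminus |L|)\cong \widetilde H_{n-1-i}(L).
\]
In particular, if $f$ is a non-empty face, then both $\K-f$ and $|\K|\setminus|\st(f)|$ are acyclic.

\subsection{Cotangent Cohomology}
The modules $T^i(\K)=T^i(S_\K)$ are $\ZZ^\V$-graded. The module $T^1$ classifies first order deformations, and $T^2$ contains the obstructions to lifting deformations. We write degrees as $\ba-\bb$, where $\ba,\bb\in\ZZ^\V_{\geq0}$ have disjoint supports $a,b$. When $\bb\in\{0,1\}^\V$ we identify it with $b$. Set
\[
U_b=\{f\in\K\mid f\cup b\notin\K\},\qquad
\widetilde U_b=\{f\in \K\mid (f\cup b)\setminus v\notin\K\text{ for some }v\in b\}.
\]
For a set $U$ of faces, $\langle U\rangle$ denotes the union of their open simplices, or the cone over this union if $\emptyset\in U$.

\begin{thm}[{\cite[Proposition 11 and Theorem 13]{AC1}}]\label{thm:ac}
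We have $T^2(\K)_{\ba-\bb}=0$ unless $a\in\K$, $\bb\in\{0,1\}^\V$, and $b$ is a non-empty set of vertices of $\link(a)$. In that case $T^2(\K)_{\ba-\bb}\cong T^2(\link(a))_{-b}$. Moreover, for every non-empty $b\subseteq\V$,
\[
T^2(\K)_{-b}\cong H^1(\langle U_b\rangle,\langle\widetilde U_b\rangle).
\]
\end{thm}
\noindent In particular, links of unobstructed complexes are unobstructed. So are joins of unobstructed complexes, since by \cite[Proposition 1.3]{CI},
\begin{equation}\label{eq:join}
T^2(\K*\K')\cong (T^2(\K)\otimes S_{\K'})\oplus(S_\K\otimes T^2(\K')).
\end{equation}

\subsection{Coxeter Groups}
Our reference is \cite{BB}. Let $W$ be a Coxeter group of finite rank, with Coxeter matrix $m(s,t)$, length function $\ell$, and Bruhat order $\leq$. We write $\lessdot$ for covering relations. In the standard geometric representation, $\alpha_s$ is the simple root of a generator $s$, and $r_\beta$ is the reflection in a root $\beta$. The two elements of a covering relation differ by a reflection. For $\beta>0$, we have $r_\beta g>g$ if and only if $g^{-1}\beta>0$.

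Fix a generator $t$, and write $g^-=\min(g,gt)$ and $g^+=\max(g,gt)$. The lifting property \cite[Proposition 2.2.7]{BB} gives
\begin{equation}\label{eq:lift}
h\leq g^+\iff h^-\leq g\iff h^-\leq g^-,
\end{equation}
and likewise for multiplication on the left. Every Bruhat interval of length two has exactly two middle elements. Let $W^t=\{y\mid y<yt\}$. For $p\leq q$ in $W^t$, the maximal chains of $[p,q]\cap W^t$ consist of covering relations of $W$. This poset is shellable, so one can pass between any two of its maximal chains by changing one element at a time. See \cite[\S2.5 and \S2.7]{BB} for these facts.

\subsection{Subword Complexes}
Let $Q=q_1\cdots q_r$ be a word in the generators. We identify subwords with sets of positions. The \emph{subword complex} $\Delta(Q,w)$ has as its facets the complements of the subwords that are reduced words for $w\in W$. The link of a face $f$ is $\Delta(Q\setminus f,w)$.

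The Demazure product $\star$ is the associative product on $W$ with $g\star s=\max(g,gs)$ and $s\star g=\max(g,sg)$ for generators $s$. Let $\delta(Q)=q_1\star\cdots\star q_r$. By \cite[\S2 and \S3]{KM}, the word $Q$ contains a reduced word for $w$ if and only if $w\leq\delta(Q)$. In that case $\Delta(Q,w)$ is shellable, so its facets are connected by flips. It is a sphere if $w=\delta(Q)$ and a ball otherwise.

Suppose that $w=\delta(Q)$, that $D$ is a reduced subword for $w$, and that $j\notin D$. Flipping $j$ replaces $D$ by $(D\cup j)\setminus k$ for a unique $k\in D$. We observe that
\begin{equation}\label{eq:flip}
\text{the part of $D\cup j$ between $j$ and $k$, inclusive, is not reduced.}
\end{equation}
Indeed, this part has a product of the form $syt$ with $sy=yt$, so $syt=y$.

\section{Cotangent Cohomology for Spheres}\label{sec:spheres}
\subsection{Reduction to Pairs of Vertices}
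For distinct vertices $u,v$ of a sphere, consider the poset of faces
\[
N(u,v)=\link(u)\setminus\st(v).
\]
These posets detect all obstructions:

\begin{prop}\label{prop:pairs}
A sphere is unobstructed if and only if in each of its links, every poset $N(u,v)$ is connected.
\end{prop}

We prepare the proof with a lemma. Let $\K$ be a sphere, and let $b\subseteq\V$ satisfy $|b|\geq2$ and $\partial b\subseteq\K$. For $c\subsetneq b$ and $u\in b$, set
\begin{gather*}
Y=\K-b,\qquad Y^c=\{f\in Y\mid f\cup c\in\K\},\qquad Y_u=Y^{b\setminus u},\\
L=\bigcap_{u\in b}Y_u,\qquad N=Y\setminus L.
\end{gather*}
If $b=\{u,v\}$, then $Y_u\setminus L=N(u,v)$. The following is a variant of \cite[Proposition 4.8]{AC2} which treats faces and non-faces $b$ together.

\begin{lemma}\label{lemma:components}
We have $T^2(\K)_{-b}\cong\widetilde H^0(N)$. For each $u\in b$, the inclusion of $Y_u\setminus L$ in $N$ induces a bijection on connected components.
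\end{lemma}
\begin{proof}
The space $\langle U_b\rangle$ is a cone if $b\notin\K$, and is the complement of $|\st(b)|$ if $b\in\K$. In both cases it is acyclic, so $T^2(\K)_{-b}\cong \widetilde H^0(\langle\widetilde U_b\rangle)$. Since $\emptyset\notin \widetilde U_b$, the components of this space are those of the poset $\widetilde U_b$. The map $f\mapsto f\setminus b$ is an order-preserving retraction of $\widetilde U_b$ onto $N$ which sends each face to one of its subsets. This proves the first claim.

Next we show that $Y_u\subseteq Y$ induces an isomorphism on reduced homology. Let $x\in b\setminus c$ with $c\cup x\neq b$. Then $e=b\setminus(c\cup x)$ is a non-empty face of the sphere $\link(c)$. Hence
\[
\link(c)-e=Y^c\cup (x*Y^{c\cup x})
\]
is acyclic. This complex is the mapping cone of $Y^{c\cup x}\subseteq Y^c$, so that inclusion is an isomorphism on reduced homology. Composing such inclusions gives the assertion. For any $f\in L$ the sphere $\link(f,\K)$ also contains $\partial b$, so the same assertion holds for $\link(f,Y_u)\subseteq\link(f,Y)$.

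Now start with the posets of non-empty faces of $Y_u$ and of $Y$. Remove from both the non-empty faces of $L$, one at a time and in order of increasing dimension. When $f$ is removed, it is minimal and all faces strictly containing it are still present. Its removal therefore deletes from the two order complexes the cones attached along the barycentric subdivisions of $\link(f,Y_u)$ and $\link(f,Y)$. By Mayer-Vietoris and the five lemma, the inclusion of posets remains an isomorphism on reduced homology after each step. At the end it is the inclusion $Y_u\setminus L\subseteq N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Necessity follows from Theorem \ref{thm:ac} and Lemma \ref{lemma:components}. For sufficiency, the hypothesis passes to links, so it is enough to show that $T^2(\K)_{-b}=0$ for all non-empty $b$. If $|b|=1$, then $\widetilde U_b$ is empty and $\langle U_b\rangle$ is acyclic. If $\partial b\not\subseteq \K$, then $\widetilde U_b=U_b=\K$. We may thus assume that we are in the setting of Lemma \ref{lemma:components}.

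For distinct $u,v\in b$, let
\[
N_{uv}=Y^{b\setminus\{u,v\}}\setminus(Y_u\cap Y_v)\subseteq N.
\]
This is the poset $N$ for the pair $\{u,v\}$ in the sphere $\link(b\setminus\{u,v\})$. It is connected by the hypothesis and Lemma \ref{lemma:components}. It contains both $Y_u\setminus Y_v$ and $Y_v\setminus Y_u$.

Fix $u\in b$. Every component of $N$ meets $Y_u\setminus L$, so it suffices to connect any $f\in Y_u\setminus Y_v$ to any $g\in Y_u\setminus Y_w$ inside $N$. If $f\notin Y_w$, then both lie in $N_{uw}$. If $g\notin Y_v$, then both lie in $N_{uv}$. Otherwise $f\in Y_w\setminus Y_v$ and $g\in Y_v\setminus Y_w$, and both lie in $N_{vw}$.
\end{proof}

\subsection{Unobstructedness}
\begin{defn}
For distinct vertices $u,v$ of a sphere, let $R(u,v)$ be the set of facets $F$ such that $u\in F$, $v\notin F$, and $(F\setminus u)\cup v$ is not a facet. A sphere is \emph{exchange-connected} if in each of its links, every set $R(u,v)$ is connected.
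\end{defn}

\begin{thm}\label{thm:sphere}
A sphere $\K$ is unobstructed if and only if it is exchange-connected and each of its polygons has at most five vertices.
\end{thm}
\begin{proof}
We apply Proposition \ref{prop:pairs}, working in an arbitrary link. The poset $N(u,v)$ is closed upwards in $\link(u)$, and its maximal elements are the faces $F\setminus u$ with $F\in R(u,v)$.

Suppose that $\K$ is unobstructed. For $f\in N(u,v)$, the facets containing $f\cup u$ form a non-empty connected subset of $R(u,v)$. Comparable faces give nested subsets. As $N(u,v)$ is connected, so is $R(u,v)$. Furthermore, a polygon with at least six vertices has vertices $u,v$ at distance three. There $N(u,v)$ consists of two incomparable elements, so no such polygon occurs.

Conversely, suppose that the two conditions hold. It suffices to show that if $F=g\cup\{u,x\}$ and $F'=g\cup\{u,x'\}$ are members of $R(u,v)$ related by a flip, then $g\in N(u,v)$. If not, then $v$ is a vertex of the polygon $\link(g)$, in which $u$ has neighbors $x,x'$. By the definition of $R(u,v)$, the vertex $v$ is neither equal nor adjacent to $x$ or $x'$ in this polygon. Then $u,x,x',v$ and the two neighbors of $v$ are six distinct vertices, a contradiction.
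\end{proof}

\subsection{Flag Spheres}
For later use we record the flag case of Lemma \ref{lemma:components}; compare \cite[Proposition 4.3]{CI} and \cite[\S1.3]{IMP}. For a non-edge $\{u,v\}$, let $G(u,v)$ be the graph induced on those vertices other than $u,v$ that are not adjacent to both $u$ and $v$.

\begin{lemma}\label{lemma:flag}
Let $\K$ be a flag $n$-sphere. Then $T^2(\K)_{-b}=0$ unless $b=\{u,v\}$ is a non-edge, in which case
\[
T^2(\K)_{-b}\cong\widetilde H^0(G(u,v))\cong \widetilde H^0(N(u,v))\cong\widetilde H_{n-2}(\link(u)\cap\link(v)).
\]
\end{lemma}
\begin{proof}
As above, we may assume that $|b|\geq2$ and $\partial b\subseteq\K$. If $b$ is a face, then flagness gives $\widetilde U_b=U_b$. Otherwise $b$ is a non-edge. Discarding the common neighbors of $u$ and $v$ from each face retracts $N$ onto the poset of non-empty cliques of $G(u,v)$. The isomorphisms now follow from Lemma \ref{lemma:components} and Alexander duality in $\link(u)$.
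\end{proof}

\subsection{Second Order Deformations}
The non-vanishing of $T^2$ does not by itself prevent deformations from lifting. A large polygon does:

\begin{prop}\label{prop:second}
If a sphere $\K$ has a polygon with at least six vertices, then some first order deformation of $S_\K$ does not lift to $\KK[\epsilon]/\epsilon^3$.
\end{prop}
\begin{proof}
Let the polygon be $\link(f)$, with variables $z_0,\ldots,z_{m-1}$ in cyclic order. Inverting $z_f=\prod_{x\in f}z_x$ in $S_\K$ gives the ring $S'=S_{\link(f)}[z_x^{\pm1}\mid x\in f]$. The ring $S_{\link(f)}$ has a first order deformation given by
\[
z_0z_2=\epsilon z_1,\qquad z_1z_3=\epsilon z_2,
\]
with the other quadrics unchanged \cite[Theorem 4.6]{AC2}. Since $T^1$ commutes with localization, its product with some power $\lambda$ of $z_f$ comes from $T^1(\K)$.

Suppose that this element of $T^1(\K)$ lifts. After localizing, we obtain a flat deformation of $S'$ over $\KK[\epsilon]/\epsilon^3$ in which suitable lifts of the variables satisfy
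\[
z_0z_2=\epsilon\lambda z_1+\epsilon^2h_1,\quad z_1z_3=\epsilon\lambda z_2+\epsilon^2h_2,\quad z_0z_3=\epsilon^2h_3,\quad z_0z_4=\epsilon^2h_4
\]
with $h_i\in S'$. The last equation uses $m\geq6$. Computing $z_0z_1z_3$ and $z_0z_3z_4$ in two ways and using flatness, we find that in $S'$,
\[
h_3z_1=\lambda^2z_1+h_2z_0,\qquad h_3z_4=h_4z_3.
\]
Compare the coefficients of $z_1$ in the first equation and of $z_4$ in the second. Modulo $z_0,\ldots,z_{m-1}$, we get both $h_3\equiv\lambda^2$ and $h_3\equiv0$, which is impossible.
\end{proof}
\noindent Thus the implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem \ref{thm:main} hold for every sphere.

\section{Cotangent Cohomology for Subword Complexes}\label{sec:subword}
\subsection{Connectivity in Bruhat Intervals}
Fix generators $s,t$ of $W$, possibly equal, and let
\[
E=\{y\in W\mid y\alpha_t=\alpha_s\}=\{y\in W^t\mid sy=yt\}.
\]
Exchange-connectedness of subword complexes will come down to the following statement.

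\begin{prop}\label{prop:bruhat}
Let $p\leq q$ in $W^t$ and let $I=[p,q]\cap W^t$. Any two elements of $I\setminus E$ are joined by a path in $I\setminus E$ whose steps are covering relations of $W$.
\end{prop}

\begin{lemma}\label{lemma:one}
If $y\in W\setminus E$, then $ry\in E$ for at most one reflection $r$.
\end{lemma}
\begin{proof}
If $r_\beta y\in E$, then $y\alpha_t-\alpha_s=r_\beta\alpha_s-\alpha_s$ is a non-zero multiple of $\beta$. This determines $r_\beta$.
\end{proof}

\begin{lemma}\label{lemma:diamond}
Let $y\lessdot e\lessdot z$ be elements of $W^t$ with $e\in E$. Then $yt\not\leq z$.
\end{lemma}
\begin{proof}
Write $y=r_\beta e$ and $z=r_\gamma e$ with $\beta,\gamma>0$. Then $e^{-1}\beta<0$ and $e^{-1}\gamma>0$. Neither $\beta$ nor $\gamma$ equals $\alpha_s$, since $se=et\notin W^t$.

We claim that $\alpha_s,\beta,\gamma$ are linearly independent. Otherwise there is a relation $a\alpha_s+b\beta+c\gamma=0$ with $(b,c)\neq(0,0)$. The sum of the coefficients of the simple roots other than $\alpha_s$ is positive on $\beta$ and on $\gamma$, so $bc<0$. Now apply $e^{-1}$, which sends $\alpha_s$ to $\alpha_t$. The sum of the coefficients of the simple roots other than $\alpha_t$ is negative on $e^{-1}\beta$ and positive on $e^{-1}\gamma$, so $bc>0$. This contradiction proves the claim.

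It follows that $r_\gamma sr_\beta$ is not a reflection. To see this, embed the geometric representation isometrically in a finite-dimensional space with a non-degenerate symmetric form, on which $W$ acts by the same formulas. By linear independence, a vector fixed by $r_\gamma sr_\beta$ is orthogonal to each of $\alpha_s,\beta,\gamma$. So the fixed space has codimension three.

If $yt\leq z$, this relation would be a cover, and $z(yt)^{-1}=r_\gamma ete^{-1}r_\beta=r_\gamma sr_\beta$ would be a reflection.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bruhat}]
We first join comparable elements $y<y'$ of $I\setminus E$. By induction on $\ell(y')-\ell(y)$, it suffices to find an element of $I\setminus E$ which covers $y$ and is at most $y'$. Choose $e\in I$ with $y\lessdot e\leq y'$. We are done unless $e\in E$. In that case $e\neq y'$, so there is $z\in I$ with $e\lessdot z\leq y'$. Let $e'$ be the other middle element of the interval $[y,z]$ of $W$. By Lemma \ref{lemma:one}, $e'\notin E$. If $e'\notin W^t$, then \eqref{eq:lift} gives $yt\leq e'\leq z$, contrary to Lemma \ref{lemma:diamond}. So $e'$ is the desired element.

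This proves the proposition if $p\notin E$ or $q\notin E$. Suppose that $p,q\in E$, and count the elements outside $E$ in each maximal chain of $I$. By Lemma \ref{lemma:one}, this number is never equal to one. It changes by at most one when a single element of the chain is changed. Hence it is either zero for all chains or at least two for all chains. In the first case $I\setminus E$ is empty. In the second case, two chains differing in one element share an element outside $E$. Within each chain, the elements outside $E$ are joined by the first paragraph. The proposition follows.
\end{proof}

\subsection{Unobstructedness}
\begin{thm}\label{thm:subword}
Every spherical subword complex is exchange-connected. Hence it is unobstructed if and only if each of its polygons has at most five vertices.
\end{thm}
\noindent We will map $R(u,v)$ onto a set of the form $I\setminus E$. The next lemma controls the image and the fibers of this map.

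\begin{lemma}\label{lemma:extend}
Let $Q=APC$ be a concatenation of words with $\delta(Q)=w$. Call a reduced subword $D$ for $w$ an \emph{extension} of $D\cap P$. There is $h\in W$ such that a reduced subword $P'$ of $P$ has an extension if and only if its product is at least $h$. Any two extensions of $P'$ are connected by flips through extensions of $P'$.
\end{lemma}
\begin{proof}
Applying \eqref{eq:lift} once for each letter of $A$ and $C$, we obtain $h$ such that for all $g\in W$,
\[
\delta(A)\star g\star\delta(C)\geq w\iff g\geq h.
\]
So the condition is necessary. If it holds, then $w\leq\delta(AP'C)\leq\delta(Q)=w$. Starting from $P'$, scan $C$ from left to right and then $A$ from right to left, adding each letter that keeps the word reduced. The result $D_0$ is a reduced word for $\delta(AP'C)=w$, and hence an extension of $P'$.

Let $D\neq D_0$ be another extension, and let $j$ be the first position in the scanning order at which they differ. The positions of $P$, together with those scanned up to and including $j$, form an interval $H$. The word $D\cap H$ is reduced. If $j$ belonged to $D$, the scan would therefore have added it. So $j\in D_0\setminus D$. Now flip $j$ into $D$. Since $(D\cup j)\cap H=D_0\cap H$ is reduced, \eqref{eq:flip} shows that the position which leaves $D$ lies outside $H$. We obtain an extension which agrees with $D_0$ on $H$. Repeating this, we reach $D_0$.
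\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subword}]
Links of spherical subword complexes are again spherical subword complexes. So it suffices to show that $R(u,v)$ is connected in $\Delta(Q,w)$ itself. After reversing $Q$ and inverting $w$ if necessary, we may write
\[
Q=A\,s\,B\,t\,C,
\]
with $s$ in position $u$ and $t$ in position $v$. We apply Lemma \ref{lemma:extend} to $P=sBt$.

Let $F$ be a facet with $u\in F$ and $v\notin F$. Its complement is an extension of $B't$ for some subword $B'$ of $B$. Let $\pi(F)\in W^t$ be the product of $B'$. The image of $\pi$ is
\[
I=\{y\in W^t\mid y\leq\delta(B)\text{ and }yt\geq h\}.
\]
By \eqref{eq:lift}, this is $[h^-,\delta(B)^-]\cap W^t$. The set $(F\setminus u)\cup v$ is a facet if and only if $s\pi(F)=\pi(F)t$. Therefore
\[
R(u,v)=\pi^{-1}(I\setminus E).
\]

Each fiber $\pi^{-1}(y)$ is connected. Indeed, keeping the letters in $A$ and $C$ fixed, we can move $B'$ to any other reduced subword of $B$ for $y$ by flips of $\Delta(B,y)$. For fixed $B'$, the extensions of $B't$ are connected by Lemma \ref{lemma:extend}.

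Suppose now that $y\lessdot y'$ in $I$. Choose a reduced subword $B'$ of $B$ for $y'$, and a position $j\in B'$ such that $B'\setminus j$ is a reduced word for $y$. Flip $j$ into an extension of $(B'\setminus j)t$. As $B't$ is reduced, \eqref{eq:flip} shows that the position which leaves is in $A$ or $C$. This flip joins $\pi^{-1}(y)$ to $\pi^{-1}(y')$.

By Proposition \ref{prop:bruhat}, $R(u,v)$ is connected. The second statement follows from Theorem \ref{thm:sphere}.
\end{proof}

\begin{rem}
Subword complexes which are balls can be obstructed even in type $A$ and in the absence of polygons. The facets of $\Delta(s_1s_2s_3s_1s_2s_3,s_1s_2s_3)$ are $123$, $234$, $345$, $456$. For the non-edge $b=\{2,5\}$ the set $\widetilde U_b$ has two components, so $T^2\neq0$ by Theorem \ref{thm:ac}.
\end{rem}

\subsection{Polygons and Multi-Cluster Complexes}
To apply Theorem \ref{thm:subword}, we bound the polygons. The argument is the rank two case of a known restriction procedure for subword complexes, see \cite{BC}. We include the details.

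\begin{lemma}\label{lemma:polygons}
Suppose that $m(s,t)\in\{2,3,\infty\}$ for all $s\neq t$. Then every polygon of a spherical subword complex for $W$ has at most five vertices.
\end{lemma}
\begin{proof}
A polygon has the form $\Delta(Q,w)$ with $\delta(Q)=w$ and $|Q|=\ell(w)+2$. For a reduced subword $D$ for $w$, let $x_k$ be the product of the letters of $D$ before position $k$, and set $\rho_D(k)=x_k\alpha_{q_k}$. If a flip exchanges $j$ and $k$, then $\rho_D(k)=\pm\rho_D(j)$. Moreover, the flip either leaves a given $x_l$ unchanged or multiplies it on the left by the reflection in this root.

Fix $D$, with complement $\{i,j\}$, and let $\Pi$ be the span of $\rho_D(i)$ and $\rho_D(j)$. Call a position $k$ \emph{active} if $\rho_D(k)\in\Pi$. Flipping an active position exchanges it with an active position and does not change the function $\rho_D$ modulo $\Pi$. So all vertices of the polygon are active.

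Let $g_k$ be the product of the inactive letters before $k$, and set $\gamma_k=g_k\alpha_{q_k}$. Then $x_kg_k^{-1}$ is the ordered product of the reflections $r_{\gamma_l}$ for active $l\in D$ with $l<k$. By induction on $k$, we get $\gamma_k\equiv\rho_D(k)$ modulo $\Pi$. Thus $\gamma_k\in\Pi$ exactly for active $k$.

Passing an inactive position $k$ changes the sign of $g_k^{-1}\beta$ only for $\beta=\pm\gamma_k\notin\Pi$. Hence every $g_k^{-1}$ sends the positive roots of $\Pi$ to positive roots. For active $k$, the root $g_k^{-1}\gamma_k$ is simple, so $\gamma_k$ spans an extremal ray of the cone generated by the positive roots of $\Pi$. As $\dim\Pi\leq2$, the reflections $r_{\gamma_k}$ for active $k$ take at most two values $\sigma,\tau$. They form a word $Q'$ in the Coxeter generators of the group $W'=\langle\sigma,\tau\rangle$.

Let $g$ be the product of all inactive letters. A subword of $Q$ containing all inactive positions has product $w$ if and only if the corresponding subword of $Q'$ has product $w'=wg^{-1}$. The shortest such subwords of $Q'$ have length $|Q'|-2$. By the deletion property they are reduced in $W'$. Hence our polygon is $\Delta(Q',w')$.

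If $W'$ is finite, it is conjugate into a finite standard parabolic subgroup of $W$ \cite[Theorem 4.5.3]{BB}. By hypothesis this is a simply laced Weyl group, so $\sigma\tau$ has order at most three. Then $w'$ has length at most three in $W'$, and $|Q'|\leq5$.

If $W'$ is infinite, the Demazure product $w'$ of $Q'$ is obtained by collapsing each run of equal letters to a single letter. The vertices of $\Delta(Q',w')$ are then the positions lying in runs of length at least two. Since collapsing removes only two letters, there are at most four vertices.
\end{proof}

Let $W$ be finite, with longest element $w_0$. Let $c$ be a reduced word for a Coxeter element, and $w_0(c)$ the $c$-sorting word for $w_0$. The $k$th multi-cluster complex is $\Delta(c^kw_0(c),w_0)$, see \cite{CLS}.

\begin{cor}\label{cor:multi}
\leavevmode
\begin{enumerate}
\item All spherical subword complexes of a Coxeter group are unobstructed if and only if $m(s,t)\in\{2,3,\infty\}$ for all $s\neq t$.
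\item For $W$ finite and $k\geq1$, the $k$th multi-cluster complex is unobstructed if and only if $W$ is simply laced.
\end{enumerate}
\end{cor}
\begin{proof}
In both statements, sufficiency follows from Theorem \ref{thm:subword} and Lemma \ref{lemma:polygons}. Suppose that $4\leq m=m(s,t)<\infty$. The alternating word in $s,t$ of length $m+2$ and the longest element of $\langle s,t\rangle$ give an $(m+2)$-gon, which is obstructed. This proves (1).

For (2), the link of the positions in the first $k-1$ copies of $c$ is $\Delta(cw_0(c),w_0)$. This is the cluster complex of $W$ \cite{CLS}. In the cluster complex, the link of the negative simple roots other than $-\alpha_s,-\alpha_t$ is the cluster complex of $\langle s,t\rangle$, again an $(m+2)$-gon \cite{FZ,FR}.
\end{proof}

\section{Cotangent Cohomology for Locally Convex Fans}\label{sec:fans}
\subsection{Intersection of Stars}
Consider a complete simplicial fan in $\RR^d$, with underlying $(d-1)$-sphere $\K$ and ray generators $\rho_x$ for $x\in\V$. For facets $f\cup u$ and $f\cup v$ related by a flip, there is a \emph{wall relation}
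\begin{equation}\label{eq:wall}
c_u\rho_u+c_v\rho_v=\sum_{x\in f}c_x\rho_x,\qquad c_u,c_v>0.
\end{equation}
The fan is \emph{locally convex} if in every wall relation all $c_x$ are non-negative. This property passes to the quotient fans that realize the links of $\K$.

Leung and Reiner define local convexity by requiring the support of each $\st(x)$ to be convex \cite{LR}. The two definitions agree. Indeed, after splitting off the line $\RR\rho_x$, the support of $\st(x)$ is the epigraph of a piecewise linear function on the complete quotient fan. Such a function is convex exactly when it is convex across each wall, and this is the condition $c_x\geq0$ in \eqref{eq:wall}.

As shown in \cite{LR}, local convexity forces $\K$ to be flag. Indeed, if all vertices of a face $f$ are adjacent to $x$, then by convexity the cone of $f$ lies in the support of $\st(x)$. Hence $f\in\st(x)$.

\begin{thm}\label{thm:fan}
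Let $\K$ underlie a locally convex complete simplicial fan in $\RR^d$.
\begin{enumerate}
\item We have $T^2(\K)_{-b}\cong\KK$ if $b=\{u,v\}$ is a non-edge and the support of $\link(u)\cap\link(v)$ is a linear subspace of codimension two. Otherwise $T^2(\K)_{-b}=0$.
\item The sphere $\K$ is unobstructed if and only if each of its polygons has at most five vertices.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lemma:flag}, we may assume that $b=\{u,v\}$ is a non-edge. Then $T^2(\K)_{-b}\cong\widetilde H_{d-3}(L)$, where $L=\link(u)\cap\link(v)=\st(u)\cap\st(v)$. The support of $L$ is a convex polyhedral cone, and $|L|$ is homeomorphic to its intersection with the unit sphere. So $L$ is contractible unless this cone is a linear subspace. If it is a subspace of dimension $e$, then $L$ is an $(e-1)$-sphere. This proves (1).

Suppose that $T^2(\K)_{-b}\neq0$, and let $f$ be a facet of $L$. Then $|f|=d-2$, so $\link(f,\K)$ is a polygon containing $u$ and $v$. These vertices are not adjacent, and by maximality of $f$ they have no common neighbor in the polygon. So the polygon has at least six vertices. Applying this to all links gives sufficiency in (2). Necessity is part of Theorem \ref{thm:sphere}.
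\end{proof}
\noindent This completes the proof of Theorem \ref{thm:main}.

\subsection{\texorpdfstring{$\tau$}{tau}-Tilting Complexes}
Let $\Lambda$ be a $\tau$-tilting finite algebra over an algebraically closed field, with $n$ simple modules. The faces of its $\tau$-tilting complex $\Delta(\Lambda)$ are the basic $\tau$-rigid pairs, or equivalently the basic two-term presilting complexes. The facets are the support $\tau$-tilting pairs \cite{AIR,DIJ}.

\begin{cor}\label{cor:tau}
The complex $\Delta(\Lambda)$ is unobstructed if and only if every basic $\tau$-rigid pair with $n-2$ summands has at most five completions to a support $\tau$-tilting pair. This holds if $\Lambda$ is representation directed.
\end{cor}
\begin{proof}
The $\bg$-vectors realize $\Delta(\Lambda)$ as a complete simplicial fan \cite{DIJ}. Suppose that $U\oplus X$ and $U\oplus Y$ are two-term silting complexes related by a flip. Up to interchanging $X$ and $Y$, there is an exchange triangle $X\to U'\to Y\to X[1]$ with $U'\in\operatorname{add}U$ \cite[\S3]{AIR}. So $\bg(X)+\bg(Y)=\bg(U')$, and the fan is locally convex. (For these convex stars, compare the interval neighborhoods of \cite{Asai}.) The first claim follows from Theorem \ref{thm:fan}.

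By Jasso's reduction \cite{Jasso}, the completions of a pair with $n-2$ summands correspond to the support $\tau$-tilting pairs of an algebra $\Lambda'$ with two simple modules, and $\operatorname{mod}\Lambda'$ is equivalent to a full subcategory of $\operatorname{mod}\Lambda$. Suppose that $\Lambda$ is representation directed. Then $\Lambda'$ is representation finite and has no cycle of non-zero non-isomorphisms between indecomposable modules. So its quiver has no multiple arrows and no oriented cycles. Thus $\Lambda'$ is hereditary of type $A_1\times A_1$ or $A_2$, and there are four or five completions.
\end{proof}

\begin{rem}
For the algebras satisfying this criterion, it follows from \cite[Remark 3.6.2 and Theorem 4.4.1]{INCT2} that the universal compatible algebra constructed there is Gorenstein and has a polynomial base ring.
\end{rem}

\subsection{Obstruction Spaces of Cluster Complexes}
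Let $\K$ be the cluster complex of a skew-symmetrizable cluster algebra of finite cluster type. The $\bg$-vectors realize $\K$ as a complete simplicial fan. For every mutation, the sum of the $\bg$-vectors of the two exchanged variables is the $\bg$-vector of one of the two monomials in the exchange relation, see e.g.~\cite{HPS}. So this fan is locally convex.

We use two further facts \cite[Lemmas 3.2.3 and 3.2.4]{INCT}. First, $\K$ is the join of the cluster complexes of the connected components of an exchange matrix; we call these its \emph{factors}. Second, the link of a subset of a cluster is the cluster complex obtained by deleting the corresponding rows and columns of the exchange matrix. Factors of type $B_2$ and $G_2$ are hexagons and octagons, respectively.

\begin{thm}\label{thm:cluster}
We have $T^2(\K)_{\ba-\bb}\cong\KK$ if $a\in\K$, $\bb\in\{0,1\}^\V$, and $b$ consists of two vertices at distance at least three in a factor of $\link(a)$ of type $B_2$ or $G_2$. All other graded pieces of $T^2(\K)$ vanish.
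\end{thm}
\begin{proof}
By Theorem \ref{thm:ac} and \eqref{eq:join}, we may assume that $a=\emptyset$ and that the exchange matrix is connected. In rank at most two, the claim is immediate from Lemma \ref{lemma:flag}. Suppose that the rank is at least three and that $T^2(\K)_{-b}\neq0$. We derive a contradiction.

By Theorem \ref{thm:fan} and its proof, $b=\{u,v\}$ and $L=\link(u)\cap\link(v)$ is a sphere. For a facet $f$ of $L$, the vertices $u,v$ have distance at least three in the polygon $\link(f)$. Complete $f$ to a cluster $f\cup\{x_1,x_2\}$. Since the polygon is not a square, $x_1$ and $x_2$ are joined in the graph of the exchange matrix. By connectedness, some $x\in f$ is joined to one of them. Thus $\K'=\link(f\setminus x)$ is a cluster complex of connected type and rank three. It has a polygon with at least six vertices, so its type is $B_3$ or $C_3$. The common link of $u$ and $v$ in $\K'$ is the $0$-sphere $\link(f\setminus x,L)$. Hence $u$ and $v$ have a common neighbor $x'$ in $\K'$ that is distinct from $x$ and not adjacent to it.

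The vertices of $\K'$ are the diameters and the centrally symmetric pairs of diagonals of a regular octagon, and two vertices are adjacent when they do not cross \cite[Proposition 3.15]{FZ}. The only vertices whose link has at least six vertices are the pairs of shortest diagonals. So $x$ consists of a diagonal $[i-1,i+1]$ and its opposite, and these cut out a hexagon. The vertices $u,v$ are a diameter of this hexagon and the pair of its short diagonals which cross that diameter.

These three segments have all six vertices of the hexagon as endpoints, and the union of their interiors is connected. A diagonal crossing $[i-1,i+1]$ starts at $i$ and strictly separates $i-1$ from $i+1$. It must therefore cross one of the three segments. So $x'$ cannot exist.
\end{proof}

\section{Minimal Obstructed Flag Spheres}\label{sec:minimal}
\subsection{Low Dimensions}
We call a sphere \emph{minimal obstructed} if it is obstructed but all its proper links are unobstructed. Distances between vertices are measured in the edge graph.

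\begin{thm}\label{thm:three}
Let $\K$ be a flag sphere of dimension at most three whose polygons have at most five vertices. Then $\K$ is obstructed if and only if it is one of the spheres $\K^{(4)},\K^{(5)}$ of \S\ref{ex:intro}.
\end{thm}
\noindent In dimension two this is contained in \cite[Corollary 2.5]{IO}.

\begin{lemma}\label{lemma:far}
Let $\K$ be a flag sphere whose proper links are unobstructed, and let $\{u,v\}$ be a non-edge. Each component of $N(u,v)$ contains a vertex. Vertices in different components have distance at least three in $\link(u)$.
\end{lemma}
\begin{proof}
By flagness, a face of $\link(u)$ lies in $N(u,v)$ if and only if one of its vertices does. This gives the first claim. Adjacent vertices of $N(u,v)$ lie in the same component. So it remains to consider vertices $x,x'\in N(u,v)$ with a common neighbor $y\in\link(u)\cap\link(v)$. Then $x,x'$ lie in the poset $N(u,v)$ formed in the sphere $\link(y)$. This poset is connected by Proposition \ref{prop:pairs}. By flagness, it is contained in the poset $N(u,v)$ formed in $\K$.
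\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We saw in \S\ref{ex:intro} that both spheres $\K^{(k)}$ are obstructed. In dimension at most one, the theorem is immediate from Lemma \ref{lemma:flag}. In dimension two it follows from Lemmas \ref{lemma:flag} and \ref{lemma:far}, since a polygon with at most five vertices has diameter at most two.

Suppose that $\K$ is obstructed of dimension three. It is then minimal obstructed. So there is a non-edge $\{u,v\}$ for which $N(u,v)$ and $N(v,u)$ are both disconnected. Choose vertices $x,x'$ in different components of $N(u,v)$. By Lemma \ref{lemma:far}, their closed stars in the flag $2$-sphere $\link(u)$ are disjoint.

All valencies in $\link(u)$ are four or five. If $n_4$ vertices have valency four, then Euler's formula shows that $\link(u)$ has $12-n_4$ vertices. The two stars contain $12-j$ vertices, where $j\leq n_4$ is the number of vertices of valency four among $x,x'$. Thus $j=n_4$. Every vertex other than $x,x'$ therefore has valency five and lies on one of the cycles $Z,Z'$ surrounding $x,x'$. By flagness these cycles have no chords, so each vertex of one has exactly two neighbors on the other. Hence they have the same length $k\in\{4,5\}$ and bound an antiprism annulus $X$.

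Every vertex of $X$ is within distance two of both $x$ and $x'$. By Lemma \ref{lemma:far}, it cannot lie in $N(u,v)$. So $\link(u)\cap\link(v)=X$. By symmetry, $\link(v)$ is obtained from $X$ by coning off $Z$ and $Z'$ with two vertices $y$ and $y'$ that are not adjacent to $u$.

Let $e$ be an edge of $Z$, and let $e\cup z$ be the triangle of $X$ containing it. The polygon $\link(e,\K)$ contains the path $x,u,z,v,y$ on five distinct vertices. It must close up, so $e\cup\{x,y\}$ is a facet. The same holds for $Z'$. Thus $\K$ contains the $3$-sphere $\K^{(k)}$, and so is equal to it.
\end{proof}

\subsection{High Dimensions}
\begin{thm}\label{thm:unbounded}
For every $k\geq1$, there is a minimal obstructed polytopal flag sphere of dimension $3k$.
\end{thm}
\noindent We will construct these spheres from joins by subdividing edges. The stellar subdivision of a flag sphere at an edge is again a flag sphere. Its graph is obtained by deleting the edge and adding a new vertex, adjacent to the two endpoints and to their common neighbors.

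\begin{lemma}\label{lemma:once}
Let $\M_1,\M_2$ be unobstructed flag spheres with vertices $p_1,p_2$, respectively. The subdivision $\J$ of $\M_1*\M_2$ at the edge $\{p_1,p_2\}$ is unobstructed.
\end{lemma}
\begin{proof}
We induct on the dimension. Let $p$ be the new vertex. Its link is $S^0*\link(p_1,\M_1)*\link(p_2,\M_2)$. The link of a vertex $x$ of $\M_1$ is isomorphic to $\link(x,\M_1)*\M_2$, or to the subdivision of this join at $\{p_1,p_2\}$ if $x$ is adjacent to $p_1$. The same applies to $\M_2$. By \eqref{eq:join} and induction, all proper links are unobstructed.

By Lemma \ref{lemma:flag}, it remains to check that $G(u,v)$ is connected for each non-edge. Let $O_i$ be the set of vertices of $\M_i$ outside $\st(p_i,\M_i)$. It is non-empty, since a flag sphere is not a cone. Up to symmetry there are four cases.
\begin{enumerate}
\item For $\{p_1,p_2\}$, the vertex set of the graph is $O_1\cup O_2$. Each vertex of $O_1$ is adjacent to each vertex of $O_2$.
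\item For $\{p,x\}$ with $x\in O_1$, the vertex set consists of $O_2$ and a set of vertices of $\M_1$ containing $p_1$. Again all edges between the two parts are present.
\item For $\{p_1,x\}$ with $x\in O_1$, the graph contains $p_2$, which is adjacent to all its other vertices.
\item For a non-edge $\{x,y\}$ of $\M_1-p_1$, let $G_1$ be the connected graph $G(x,y)$ formed in $\M_1$. If $p_1\notin G_1$, then the graph formed in $\J$ is $G_1$. Otherwise it has the single additional vertex $p$, which is adjacent to $p_1$.
\end{enumerate}
In each case the graph is connected.
\end{proof}

\begin{defn}
A \emph{pair of poles} for a flag sphere is a pair of vertices $p,q$ whose closed stars have no common vertex. Given flag spheres $\M_1,\M_2$ with poles $p_i,q_i$, let $\M_1\diamond\M_2$ be obtained from $\M_1*\M_2$ by subdividing $\{p_1,p_2\}$ and $\{q_1,q_2\}$. The two new vertices $p,q$ form a pair of poles for this sphere.
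\end{defn}

\begin{ex}[Continuation of \S\ref{ex:intro}]
The two vertices of $S^0$ are poles, as are the two cone points of $\M^{(k)}$. With these choices, $S^0\diamond\M^{(k)}\cong\K^{(k)}$. The sphere $S^0\diamond S^0$ is the hexagon.
\end{ex}

\begin{lemma}\label{lemma:twice}
Let $\M_1,\M_2$ be unobstructed flag spheres with poles, and let $\K=\M_1\diamond\M_2$.
\begin{enumerate}
\item If $\M_1=S^0$, then $\K$ is minimal obstructed.
\item If $\M_1$ and $\M_2$ both have dimension at least two, then $\K$ is unobstructed.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\J$ be the join with only $\{p_1,p_2\}$ subdivided. It is unobstructed by Lemma \ref{lemma:once}. A vertex outside $\st(q,\K)$ has the same link in $\K$ as in $\J$. Every vertex lies outside $\st(p,\K)$ or outside $\st(q,\K)$. By symmetry, all proper links of $\K$ are therefore unobstructed.

If $\M_1=S^0$, then $G(p_1,q_1)$ consists of the two disjoint edges $\{p,p_2\}$ and $\{q,q_2\}$. This proves (1).

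For (2), suppose that $T^2(\K)_{-b}\neq0$ for a non-edge $b=\{u,v\}$. Then $N(u,v)$ and $N(v,u)$ are disconnected. By symmetry we may assume that $u\notin\st(q,\K)$. If $v\notin\{q,q_1,q_2\}$, then $N(u,v)$ is the same in $\K$ as in $\J$, where it is connected. So $v\in\{q,q_1,q_2\}$. In particular $v\notin\st(p,\K)$, and the same argument gives $u\in\{p,p_1,p_2\}$.

Both $\{p_1,q_2\}$ and $\{p_2,q_1\}$ are edges. After possibly interchanging $\M_1$ and $\M_2$, we thus have $u\in\{p,p_1\}$ and $v\in\{q,q_1\}$. Since $p_1,q_1$ are poles, all common neighbors of $u$ and $v$ lie in $\M_2$. Hence
\[
\dim(\link(u)\cap\link(v))\leq\dim\M_2=\dim\K-\dim\M_1-1\leq\dim\K-3.
\]
Lemma \ref{lemma:flag} now gives $T^2(\K)_{-b}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
The icosahedron is unobstructed by Theorem \ref{thm:three}, and two antipodal vertices are poles. Combining $k$ copies of it with the operation $\diamond$ gives a flag sphere $\M$ of dimension $3k-1$ with poles. By Lemma \ref{lemma:twice}, $\M$ is unobstructed and $S^0\diamond\M$ is minimal obstructed. The latter sphere is polytopal, since joins and stellar subdivisions preserve polytopality.
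\end{proof}

\end{document}
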